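\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The value of the hunter and rabbit game]{The asymptotic value of the hunter and rabbit game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hunter moves along the edges of a graph, looking for a rabbit that may jump to any vertex at each step. Neither player sees the other before they meet. On the cycle with $n$ vertices, the expected capture time under optimal play has been known since 2002 to be of order $n\log n$. We prove that it is asymptotic to $\frac12n\log n$. We also find the asymptotically optimal capture probability for every time horizon; for $n$ steps it is $(2+o(1))/\log n$. The results extend to networks with long edges. Both players need new strategies. The rabbit adds to a Cauchy walk a separate drift on each time scale, and the hunter lets her velocity perform a martingale indexed by the time scale. A hunter with a random constant velocity, as in earlier work, is shown to lose a constant factor.
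\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

Games in which a pursuer searches in the dark for a moving evader go back to the princess and monster game of Isaacs \cite{I}. A basic discrete model is the hunter and rabbit game. Adler, R\"acke, Sivadasan, Sohler and V\"ocking \cite{A} proved that on a graph with $n$ vertices and diameter $D$ the hunter can achieve an expected capture time $O(n\log D)$, and that on the cycle the rabbit can force a time of order $n\log n$. Their hunter runs at a random constant speed, and their rabbit performs a heavy-tailed random walk. Babichenko, Peres, Peretz, Sousi and Winkler \cite{B} studied the $n$-step game on the cycle, where the optimal capture probability is of order $1/\log n$. They showed that a rabbit performing a Cauchy walk yields Kakeya sets whose area has the smallest possible order. Estimates for particular random walk strategies appear in \cite{IFM}, and a rabbit confined to a random graph is treated in \cite{R}.

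These works determine the value of the game up to a constant factor. To our knowledge, the constant was not known for the cycle, nor was it known to exist. Here we find it.

Let $G$ be a finite connected graph. A \emph{hunter strategy} is a random sequence of vertices $(H_t)_{t\ge0}$ in which consecutive terms are equal or adjacent. A \emph{rabbit strategy} is an arbitrary random sequence of vertices $(R_t)_{t\ge0}$. The two sequences are independent. The capture time and the value of the game are
\[
\tau=\inf\{t\ge0:H_t=R_t\},\qquad \val(G)=\inf_H\sup_RE\tau .
\]
For the cycle $C_n$, whose vertex set is $\Z_n$, we also consider the game with horizon $T$, whose value is
\[
p_n(T)=\sup_H\inf_RP(\tau<T).
\]
Each bound below comes from an explicit strategy that works against all opponents, so the order of the infimum and the supremum plays no role. Logarithms are natural unless a base is shown.

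\begin{theorem}\label{thm1}
\noindent i. As $n\to\infty$,
\[
\val(C_n)=\big(\tfrac12+o(1)\big)\,n\log n .
\]
\noindent ii. As $\min(n,T)\to\infty$,
\begin{equation}\label{horizon}
p_n(T)=(1+o(1))\Big[1-\exp\Big(-\frac{2T}{n\log\min(n,T)}\Big)\Big].
\end{equation}
In particular, $p_n(n)=(2+o(1))/\log n$.
\end{theorem}

\noindent\textbf{Remark.} By part (ii), the optimal probability of surviving for $xn\log n$ steps tends to $e^{-2x}$, for every $x>0$.

\medskip

Part (i) is a case of a result on general graphs. We say that $G$ is a \emph{subdivision} of a multigraph (loops are allowed) if it is obtained by replacing the edges of the multigraph by paths of arbitrary positive lengths.

\begin{theorem}\label{thm2}
Let $G$ be a connected graph with $n$ vertices and diameter $D$. The following estimates are uniform in $G$.

\noindent i. Suppose that $G$ has a spanning tree with at most $k$ leaves, where $k\le n$, and let $\ell=\min(n/k,D)$. Then, as $D\to\infty$,
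\[
\val(G)\le n\big(\log D-\tfrac12\log\ell+o(\log D)\big).
\]
In particular, $\val(G)\le(1+o(1))\,n\log D$ for all $G$.

\noindent ii. If $G$ is a subdivision of a multigraph with $k$ edges, then, as $n/k\to\infty$,
\[
\val(G)\ge\big(\tfrac12-o(1)\big)\,n\log(n/k).
\]

\noindent iii. If $G$ is as in (ii), $D\to\infty$ and $\log(n/k)\sim\log D$, then
\[
\val(G)\sim\tfrac12\,n\log D .
\]
\end{theorem}

The hunters of \cite{A,B} keep a constant velocity during each round of the search. No choice of the law of that velocity attains the constant in Theorem \ref{thm1}.

\begin{theorem}\label{thm3}
There is a rabbit strategy on $C_n$ such that, uniformly over all hunters $H_t=\lfloor x+vt\rfloor\bmod n$ with $x\in\mathbb R$ and $|v|\le1$,
\[
P(\tau<n)\le\frac{2\log2+o(1)}{\log n}.
\]
\end{theorem}

\noindent\textbf{Remark.} Note that $2\log2<2$. The rabbit in Theorem \ref{thm3} is Keich's construction of a small Kakeya set \cite{K}, read as a strategy through the correspondence of \cite{B}.

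\medskip

We leave the following questions unanswered.

\noindent\textbf{Open Problem 1.} By Theorem \ref{thm2}, the maximum of $\val(G)/(n\log n)$ over connected graphs with $n$ vertices lies between $\frac12-o(1)$ and $1+o(1)$. Does it converge, and to what?

\noindent\textbf{Open Problem 2.} What is the best constant in Theorem \ref{thm3}?

\medskip

We now explain the proofs. Call a sequence of integers $(h_t)$ a \emph{path} if $|h_{t+1}-h_t|\le1$ for all $t$. If either player rotates the whole strategy by a uniform element of $\Z_n$, the capture probability becomes
\[
\frac1n\,E\,\#\{R_t-H_t:0\le t<T\}.
\]
Thus the hunter wants the differences $R_t-H_t$ to take many values, and the rabbit wants them to take few.

Against a velocity that is uniform on $[-1,1]$, the differences at two times $s<t<n$ agree with probability at most about $\frac1{2(t-s)}$. A typical time is therefore matched with at most about $\frac12\log n$ earlier times and $\frac12\log n$ later ones. The second moment method pays for both, and gives only $p_n(n)\ge(1-o(1))/\log n$. We recover the missing factor $2$ by deleting just one time from each matched pair, one scale after another. For this the deletions made on smaller scales must be independent, which a small perturbation of the hunter's path ensures. The probability $q$ that a time is retained then satisfies a quadratic recursion. This recursion is nearly additive in $1/q$, and the convexity of $1/q$ prevents the rabbit from profiting from inhomogeneity.

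To state the outcome, let $\cC$ be a finite disjoint union of copies of $\Z_m$. The integers act on $\cC$ by rotating each copy. Let $\dist$ be the cyclic distance within a copy, and let it be infinite between different copies. For a sequence $r=(r_0,\dots,r_{T-1})$ in $\cC$, set
\begin{equation}\label{energy}
\cE(r)=\sum_{0\le s<t<T}\frac{1\{\dist(r_s,r_t)\le t-s\}}{t-s}\ \le\ T\log T .
\end{equation}

\begin{proposition}\label{hunter}
Let $\epsilon\in(0,1)$. For every sufficiently large $T$ there is a random path $(h_t)$ such that, for all $m\ge T/\sqrt{\log T}$, all $\cC$ as above and all sequences $r$ in $\cC$,
\[
E\,\#\{r_t-h_t:0\le t<T\}\ge\frac{(2-\epsilon)T^2}{\cE(r)+\epsilon T\log T}.
\]
\end{proposition}

The rabbit must make the bound $\frac1{2(t-s)}$ sharp for all velocities in $[-1,1]$ at once. A Cauchy walk does not do this, because it puts mass on velocities that the hunter cannot reach. We use a very narrow Cauchy walk and add, on each scale, an independent drift that is essentially uniform on $[-1,1]$.

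\begin{proposition}\label{rabbit}
For every $T$ there is a random sequence of integers $(f_t)$ such that, as $T\to\infty$, uniformly over all paths $h$,
\[
E\,\#\{f_t-h_t:0\le t<T\}\le(2+o(1))\frac T{\log T}.
\]
\end{proposition}

Section \ref{examples} contains examples. Assuming the two propositions, we prove Theorem \ref{thm2} in section \ref{pf2}, and Theorems \ref{thm1} and \ref{thm3} in section \ref{pf13}. The propositions are proved in sections \ref{pfhunter} and \ref{pfrabbit}. When analyzing a strategy we always take the opponent to be deterministic, which suffices by independence.

\section{Some examples of Theorem \ref{thm2}}\label{examples}

\noindent\textbf{I.} \emph{Cycles and paths.} These are subdivisions of a single loop and of a single edge. In both cases $\val(G)\sim\frac12n\log n$.

\medskip

\noindent\textbf{II.} \emph{Networks with few junctions.} Let $G$ be a subdivision of a connected multigraph with $k=n^{o(1)}$ edges. One of these edges has length at least $(n-1)/k$ in $G$, so $\log D\sim\log n$. Hence $\val(G)\sim\frac12n\log n$, whatever the shape of the network and the lengths of its edges. In particular, dead ends cost the hunter nothing to leading order.

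\medskip

\noindent\textbf{III.} \emph{Stars with long rays.} Join any number of paths of length $L$ at a common endpoint. Then $\val(G)\sim\frac12n\log L$ as $L\to\infty$, uniformly in the number of rays.

\medskip

\noindent\textbf{IV.} \emph{Uniform subdivisions.} More generally, replace each edge of a connected graph of diameter $L^{o(1)}$ by a path of length $L$. Both $n/k$ and $D$ are $L^{1+o(1)}$, so again $\val(G)\sim\frac12n\log L$.

\section{Proof of Theorem \ref{thm2}}\label{pf2}

\noindent\emph{Proof of part (i).} Let $g=\lfloor\ell/\log D\rfloor$. Take a closed depth-first tour of the spanning tree, and insert a pause of $g$ steps at each leaf. The resulting closed walk has length
\[
m_0=2(n-1)+O(n/\log D)=(2+o(1))n .
\]
Each vertex $x$ occurs at two positions $x^+,x^-\in\Z_{m_0}$ at cyclic distance at least $g$. (They may coincide if $g=0$.) For a leaf, take the two ends of its pause. For any other vertex, take two successive visits; each of the two arcs between them contains the pause at some leaf.

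If $n\le D\log D$, put $m=m_0$ and $\cC=\Z_m$. Otherwise, cut the tour into $\lceil m_0/\lambda\rceil$ arcs of at most $\lambda=\lceil D\sqrt{\log D}\rceil$ positions each. Extend each arc to a closed walk of length exactly $m=\lambda+D$, with pauses allowed, and let $\cC$ have one copy of $\Z_m$ for each of these walks. In both cases we have a map $\phi$ from $\cC$ to the vertices of $G$ that sends neighbors to equal or adjacent vertices, and
\[
|\cC|=(2+o(1))n,\qquad D\le m\le3D\log D .
\]
Moreover, $\phi(x^\pm)=x$ and $\dist(x^+,x^-)\ge g$ in $\cC$, because $g\le D$.

Fix $\epsilon\in(0,1)$ and let $T=\lfloor m(\log m)^{1/4}\rfloor$. The hunter plays independent rounds. In each round she samples a uniform $\xi\in\cC$ and an independent path $h$ from Proposition \ref{hunter}. She uses $D$ steps to reach $\phi(\xi+h_0)$, and then follows $\phi(\xi+h_t)$, $0\le t<T$.

Let $x_0,\dots,x_{T-1}$ be the rabbit's positions during these $T$ steps. Choose $r_t\in\{x_t^+,x_t^-\}$ by independent fair coins. If $0<2(t-s)<g$, then at most one of $x_t^+,x_t^-$ is within distance $t-s$ of $r_s$. Therefore the mean of $\cE(r)$ is at most
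\[
T\Big(\sum_{1\le d<T}\frac1d-\frac12\sum_{1\le d<g/2}\frac1d\Big)
\le T\big(\log D-\tfrac12\log\ell+O(\log\log D)\big).
\]
Fix a choice of $r$ for which $\cE(r)$ satisfies this bound. The rabbit is caught if $\xi=r_t-h_t$ for some $t$. By Proposition \ref{hunter}, this has probability at least
\[
\beta=\frac{(2-\epsilon)T}{|\cC|\,\big(\log D-\frac12\log\ell+(\epsilon+o(1))\log D\big)} .
\]
These events are independent for different rounds, so $E\tau\le(T+D)/\beta$. Since $D=o(T)$ and $\epsilon$ is arbitrary, part (i) follows. \hfill$\square$

\medskip

\noindent\emph{Proof of part (ii).} Let $T=\lfloor(n/k)/\log(n/k)\rfloor$. The multigraph has at most $k+1$ vertices, which we call junctions. Let $A$ be the set of vertices of $G$ at distance at least $T$ from every junction. Then
\[
m:=|A|\ge n-(k+1)-2kT=(1-o(1))n .
\]
Label $A$ by $\Z_m$ in such a way that the labels along each subdivided edge are consecutive. The rabbit plays independent rounds of $T$ steps. In each round he visits the vertices labelled $\xi+f_t$, $0\le t<T$, where $f$ is given by Proposition \ref{rabbit} and $\xi$ is independent and uniform on $\Z_m$.

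A hunter who visits $A$ during a round cannot visit a junction during that round, so she stays inside one subdivided edge. Hence there is a path $h$ such that her label is $h_t\bmod m$ whenever she is in $A$. Capture requires $\xi\equiv h_t-f_t$ for some $t$. By Proposition \ref{rabbit}, this has probability at most $\beta=(2+o(1))T/(n\log T)$. Thus
\[
E\tau\ge T\sum_{i\ge1}(1-\beta)^i=\frac T\beta-T=\big(\tfrac12-o(1)\big)n\log(n/k).
\]
\hfill$\square$

\medskip

\noindent\emph{Proof of part (iii).} A spanning tree of $G$ omits at most one edge of $G$ from each subdivided edge. It therefore has at most $2k+(k+1)$ leaves. Part (i) applies with $\log\ell\sim\log D$, and its bound matches that of part (ii). \hfill$\square$

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}\label{pf13}

\noindent\emph{Proof of Theorem \ref{thm1}.} Part (i) is Theorem \ref{thm2}-iii with $k=1$.

For part (ii), suppose first that $T\le n\sqrt{\log n}$, so that $n\ge T/\sqrt{\log T}$. Let $\xi$ be uniform on $\Z_n$. By Proposition \ref{hunter} and \eqref{energy}, with $\epsilon\to0$ slowly, the hunter $\xi+h_t$ succeeds with probability at least $(2-o(1))T/(n\log T)$. Every hunter trajectory lifts to a path in $\Z$. So, by Proposition \ref{rabbit}, the rabbit $\xi+f_t$ is caught with probability at most $(2+o(1))T/(n\log T)$. In this range $\log T\sim\log\min(n,T)$ and $T/(n\log T)\to0$, which gives \eqref{horizon}.

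Now let $T>n\sqrt{\log n}$. The hunter plays independent copies of her strategy for the horizon $T_1=\lfloor n(\log n)^{1/4}\rfloor$, with $n$ steps of travel before each one. She completes $(1-o(1))T/T_1$ rounds. The rabbit plays $\lceil T/n\rceil$ independent copies of his strategy for the horizon $n$. Together these give
\[
1-p_n(T)=\exp\Big(-(2+o(1))\frac T{n\log n}\Big).
\]
By concavity, $|e^{-cx}-e^{-x}|\le|c-1|(1-e^{-x})$ for $c,x>0$, and \eqref{horizon} follows. \hfill$\square$

\medskip

\noindent\emph{Proof of Theorem \ref{thm3}.} Let
\[
j_0=\lceil\sqrt{\log n}\rceil,\quad j_1=\lfloor\log_2n\rfloor-j_0,\quad
\delta=\frac2{j_1-j_0},\quad u_j=-1+\delta(j-j_0).
\]
For $t=\sum_jt_j2^j$ with $t_j\in\{0,1\}$, put $F(t)=\sum_ju_jt_j2^j$. The rabbit plays $\xi+\lfloor F(t)\rfloor$, with $\xi$ uniform on $\Z_n$.

Write $v=u_i+\theta\delta$, where $j_0\le i<j_1$ and $0\le\theta\le1$. On an interval $[l2^{i+2},(l+1)2^{i+2})$ only the digits $t_0,\dots,t_{i+1}$ vary. So the oscillation of $F(t)-vt$ there is at most
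\[
\sum_{j\le i+1}|u_j-v|2^j\le\delta2^i\Big(\sum_{d\ge0}(d+\theta)2^{-d}+2(1-\theta)\Big)=\delta2^{i+2}.
\]
Hence the number of values of $\lfloor F(t)\rfloor-\lfloor x+vt\rfloor$, $0\le t<n$, is at most
\[
(n2^{-i-2}+1)(\delta2^{i+2}+3)=(1+o(1))\,\delta n .
\]
Since $\delta\sim2\log2/\log n$, the theorem follows. \hfill$\square$

\section{Proof of Proposition \ref{hunter}}\label{pfhunter}

Put $\alpha=\epsilon/3$ and $N=\log T$. All asymptotic statements are for $T\to\infty$ with $\alpha$ fixed, and are uniform in $m$, $\cC$ and $r$. Let
\[
a=\lceil\log N\rceil,\quad b=a\lceil N^{1/6}\rceil,\quad w=\lceil N^{2/3}\rceil,\quad
L_j=w^2b^j,\quad W_j=wb^j .
\]
Let $M$ be the largest integer with $L_M\le T/(2\sqrt N)$. Then $L_M\le m/2$ and $M\le N/\log b$. We will use
\begin{equation}\label{params}
M=o(w^2),\qquad bw=o(N),\qquad M\log a+\log L_0+\log(T/L_M)=o(N).
\end{equation}

\medskip

\noindent\emph{Step 1: the path.} A \emph{$j$-block} is an interval $[iL_j,(i+1)L_j)$, and a \emph{$j$-group} is an interval $[iaL_j,(i+1)aL_j)$, where $i=0,1,\dots$. Each $(j+1)$-block is a union of $j$-groups, and each $j$-group is a union of $a$ $j$-blocks. The \emph{plateau} of a $j$-group is the union of all its $j$-blocks except the first and the last.

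Let $v$ be uniform on $[-(1-\alpha),1-\alpha]$. For each $j$-group $Q$, $0\le j<M$, let $U_Q$ be uniform on the integers in $[-W_j,W_j]$. All these variables are independent. Let $Y_j$ be the continuous function that is affine on each $j$-block, vanishes at the endpoints of each $j$-group $Q$, and equals $U_Q$ on the plateau of $Q$. For $0\le j\le M$, define
\[
X_j(t)=vt+\sum_{i=j}^{M-1}Y_i(t),\qquad \cF_j=\sigma(v,Y_j,\dots,Y_{M-1}),
\]
and write $X=X_0$. The function $X_j$ is affine on each $j$-block and agrees with $X$ at its endpoints.

Let $V_j(t)$ be the slope of $X_j$ on the $j$-block containing $t$. Then $V_M(t)=v$. For fixed $t$, the differences $V_j(t)-V_{j+1}(t)$ are symmetric, bounded by $1/w$, and independent of each other and of $v$. Consequently,
\begin{equation}\label{density}
V_j(t)\text{ has a density bounded by }\frac1{2(1-\alpha)} .
\end{equation}
Call a $j$-block \emph{fast} if $|V_j|>1-\alpha/2$ on it. No $M$-block is fast. By Kolmogorov's maximal inequality and \eqref{params},
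\begin{equation}\label{fast}
P(t\text{ lies in some fast block})\le\frac{4M}{\alpha^2w^2}=o(1).
\end{equation}
On each maximal fast block, of level $j$ say, replace $X$ by $X_j$. Call the resulting function $\widetilde X$. It is continuous, and its slopes are at most $1-\alpha/2+1/w\le1$ in absolute value. Thus
\[
h_t=\lfloor\widetilde X(t)\rfloor
\]
is a path. It equals $\lfloor X(t)\rfloor$ when $t$ lies in no fast block.

\medskip

\noindent\emph{Step 2: pairs of times.} From now on, times are integers in $[0,T)$. A pair $s<t$ is \emph{regular of level $j$}, where $0\le j<M$, if $s$ and $t$ lie in the same $(j+1)$-block and on the plateaus of two different $j$-groups. A pair has at most one level. The pairs with no level are \emph{irregular}. We claim that
\begin{equation}\label{irregular}
\sum_{s<t\text{ irregular}}\frac1{t-s}=o(TN).
\end{equation}
Suppose that $aL_j\le d\le L_{j+1}/a$ for some $j<M$. Then $(s,s+d)$ is regular of level $j$, unless one of the two times lies outside the plateau of its $j$-group, or $s$ is among the last $d$ integers of its $(j+1)$-block. This excludes at most $9T/a$ values of $s$. Such differences $d$ therefore contribute $O(TN/a)$ to \eqref{irregular}. The sum of $1/d$ over all other $d<T$ is
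\[
O\big(\log L_0+M\log a+\log(T/L_M)\big)=o(N).
\]
This proves \eqref{irregular}.

We say that an irregular pair \emph{clashes} if $r_s-\lfloor X(s)\rfloor=r_t-\lfloor X(t)\rfloor$ in $\cC$. Given the functions $Y_j$, a clash forces $v(t-s)$ to be within distance $1$ of a given translate of $m\Z$. Since $v(t-s)$ is uniform on an interval of length at least $t-s$,
\begin{equation}\label{crude}
P(s,t\text{ clash})\le\frac2{t-s}+\frac2m .
\end{equation}

A regular pair is \emph{close} if $\dist(r_s,r_t)\le t-s$. As $t-s<m/2$, there is then a unique integer $\rho_{st}$ with $|\rho_{st}|\le t-s$ and $r_t=r_s+\rho_{st}$. We say that a regular pair \emph{clashes} if it is close and $\lfloor X(t)\rfloor-\lfloor X(s)\rfloor=\rho_{st}$. Because $h$ is a path, the following holds for pairs of either kind:
\begin{equation}\label{suffices}
\begin{gathered}
\text{if $s,t$ lie in no fast block and do not clash,}\\
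\text{then }r_s-h_s\ne r_t-h_t .
\end{gathered}
\end{equation}

Consider a close pair $s<t$ of level $j$. Let $U'$ and $U$ be the variables of the $j$-groups containing $s$ and $t$, respectively. Then
\[
\big|\lfloor X(t)\rfloor-\lfloor X(s)\rfloor-V_{j+1}(t)\,(t-s)-U+U'\big|\le e_j:=1+2\sum_{i<j}W_i ,
\]
and $e_j/W_j\le1/w+2/(b-1)=o(1)$. For real $u$, define
\[
k_{st}(u)=\frac{P\big(|\rho_{st}-u(t-s)+U'|\le W_j+e_j\big)}{2W_j+1},
\]
and put $\kappa_{st}=\kappa_{ts}=k_{st}(V_{j+1}(t))$. When all other variables are fixed, at most one value of $U$ produces a clash. That value lies in $[-W_j,W_j]$ and is within $e_j$ of $\rho_{st}-V_{j+1}(t)(t-s)+U'$. Therefore
\begin{equation}\label{kernel}
P(s,t\text{ clash}\mid\text{all variables except }U,U')\le\kappa_{st}\le\frac1{2W_j}.
\end{equation}
By Fubini's theorem,
\[
\int_{\mathbb R}k_{st}(u)\,du=\frac{2(W_j+e_j)}{(2W_j+1)(t-s)} .
\]
Together with \eqref{density}, this gives
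\begin{equation}\label{meankernel}
E\kappa_{st}\le\frac{1+o(1)}{2(1-\alpha)(t-s)} .
\end{equation}

\medskip

\noindent\emph{Step 3: removing the regular clashes.} Let $\zeta_{t,j}$, for $0\le t<T$ and $0\le j\le M$, be further independent variables, uniform on $[0,1]$. They are used only in the analysis.

The \emph{type} of a $j$-block $B$ is the restriction of $X_j$ to $B$, where two functions that differ by an integer constant are identified. The \emph{inner variables} of $B$ are the $U_Q$ for $i$-groups $Q\subset B$ with $i<j$, together with the $\zeta_{t,i}$ for $t\in B$ and $i\le j$. Types of $j$-blocks are $\cF_j$-measurable. The inner variables of distinct $j$-blocks are independent of each other and of $\cF_j$.

Let $q_0=1/(\alpha N)$. We construct random sets of times $S_0\supset S_1\supset\dots\supset S_M$ with the following properties.
\begin{enumerate}
\item[(a)] For each $j$-block $B$, the set $S_j\cap B$ is a measurable function of the type and the inner variables of $B$.
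\item[(b)] $S_j$ contains no clashing regular pair of level less than $j$.
\item[(c)] $q_j(t):=P(t\in S_j\mid\cF_j)$ lies in $(0,q_0]$.
\end{enumerate}
Start with $S_0=\{t:\zeta_{t,0}\le q_0\}$.

Suppose that $S_j$ has been constructed, and fix a $(j+1)$-block $B$. The type and the inner variables of $B$ determine those of its $j$-blocks. They therefore determine $S_j\cap B$. They also determine which regular pairs in $B$ clash. The conditional probabilities given $\cF_{j+1}$ that appear below are obtained by integrating out the inner variables of $B$, so they are functions of the type of $B$. The same is true of $\kappa_{st}$ for pairs of level $j$ in $B$.

For $t\in B$, let
\[
\bar q(t)=P(t\in S_j\mid\cF_{j+1})=E\big(q_j(t)\mid\cF_{j+1}\big).
\]
Order the times in $B$ by increasing value of $\bar q$, breaking ties by the usual order, and denote this order by $\prec$. Say that $t$ \emph{survives} if $t\in S_j$ and there is no $s\in S_j$ with $s\prec t$ such that $s$ and $t$ form a clashing pair of level $j$.

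Let $s\prec t$ form a close pair of level $j$. Their two $j$-blocks are distinct and lie on plateaus, where $X_j-X_{j+1}$ is an integer constant. So the types of these two blocks are determined by the type of $B$. By (a), the events $\{s\in S_j\}$ and $\{t\in S_j\}$ are conditionally independent given $\cF_{j+1}$, and neither depends on the variables $U,U'$ in \eqref{kernel}. Hence
\[
P(s,t\in S_j\text{ and }s,t\text{ clash}\mid\cF_{j+1})
\le\bar q(s)\bar q(t)\kappa_{st}\le\bar q(t)^2\kappa_{st}.
\]
Let $K_j(t)$ be the sum of $\kappa_{st}$ over those $s\prec t$ that form a close pair of level $j$ with $t$. The union bound gives
\[
\pi(t):=P(t\text{ survives}\mid\cF_{j+1})\ge\bar q(t)\big(1-\bar q(t)K_j(t)\big)=:q'(t).
\]
By \eqref{kernel} and \eqref{params},
\[
\bar q(t)K_j(t)\le q_0\frac{L_{j+1}}{2W_j}=\frac{bw}{2\alpha N}=:\gamma=o(1),
\]
so $q'(t)>0$. Let $S_{j+1}\cap B$ consist of the survivors $t$ for which $\zeta_{t,j+1}\le q'(t)/\pi(t)$. Then (a), (b) and (c) hold at level $j+1$, with $q_{j+1}(t)=q'(t)$. This completes the construction.

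We now pass to reciprocals. By the conditional Jensen inequality,
\[
\frac1{q_{j+1}(t)}=\frac1{\bar q(t)}+\frac{K_j(t)}{1-\bar q(t)K_j(t)}
\le E\Big(\frac1{q_j(t)}\,\Big|\,\cF_{j+1}\Big)+\frac{K_j(t)}{1-\gamma}.
\]
In the sum $\sum_j\sum_tK_j(t)$, each close pair is counted exactly once. Taking expectations, summing, and using \eqref{meankernel}, we obtain
\[
\sum_tE\frac1{q_M(t)}\le\alpha TN+\frac{(1+o(1))\,\cE(r)}{2(1-\alpha)} .
\]
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{size}
E|S_M|=\sum_tEq_M(t)\ge(1-o(1))\,\frac{2(1-\alpha)T^2}{\cE(r)+2\alpha TN}.
\end{equation}

\medskip

\noindent\emph{Step 4: the remaining deletions.} Remove from $S_M$ every time that lies in a fast block, and the later time of every clashing irregular pair contained in $S_0$. The set $S_0$ contains $S_M$ and is independent of $v$ and the $Y_j$. By \eqref{fast}, \eqref{irregular} and \eqref{crude}, the expected number of times removed is at most
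\[
o(q_0T)+q_0^2\big(o(TN)+T^2/m\big)=o(T/N),
\]
where we used $T^2/m\le T\sqrt N$. Since $\cE(r)\le TN$, this is negligible compared with the right side of \eqref{size}. By (b) and \eqref{suffices}, the points $r_t-h_t$ are distinct at the times that remain. As $2\alpha<\epsilon$, the proposition follows. \hfill$\square$

\section{Proof of Proposition \ref{rabbit}}\label{pfrabbit}

The parameters in this section are chosen afresh. Let
\[
N=\log T,\qquad b=\lceil e^{\sqrt N}\rceil,\qquad\delta=N^{-1/20},\qquad\eta=\delta^2 .
\]
Let $M$ be the largest integer with $b^M\le T/N$, so that $M\log b=(1-o(1))N$. Write $c(x)=\eta/(\pi(\eta^2+x^2))$ for the Cauchy density with scale $\eta$. Then $c\le1/\eta$ and $|(\log c)'|\le1/\eta$.

\medskip

\noindent\emph{Step 1: the sequence.} For integers $d\ge1$ and $x$,
\begin{equation}\label{cauchy}
\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\eta d|\theta|}e^{-ix\theta}\,d\theta
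=\big(1-(-1)^xe^{-\pi\eta d}\big)\,\frac1d\,c\Big(\frac xd\Big).
\end{equation}
These numbers are positive and summable in $x$. Hence there is a random walk $(Z_t)$ on $\Z$, started at $0$, whose steps have characteristic function $e^{-\eta|\theta|}$ on $[-\pi,\pi]$, and $P(Z_d=x)$ is given by \eqref{cauchy}.

Let $u=(u_0,\dots,u_{M-1})$ be independent of $Z$, with independent coordinates uniform on $[-1-\delta,1+\delta]$. Denoting by $t_j$ the digits of $t$ in base $b$, define
\[
F(t)=\sum_{j<M}u_jt_jb^j,\qquad f_t=\lfloor F(t)\rfloor+Z_t,\qquad t\ge0 .
\]
Thus $F$ is a digit sum of the kind used in \cite{K}, but with random slopes.

\medskip

\noindent\emph{Step 2: counting first visits.} We use the classical first-visit argument, as in \cite{A,B}. Fix a path $h$, extended as a constant after time $T-1$, and put $y_t=f_t-h_t$. Let $I_s$ be the event that $y_s\notin\{y_0,\dots,y_{s-1}\}$. We must bound $\sum_{s<T}P(I_s)$. Let
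\[
G_s=\sum_{d=0}^{b^M}P(y_{s+d}=y_s\mid u).
\]
For those $s<T$ for which $I_s$ occurs, the sets $\{t\in[s,s+b^M]:y_t=y_s\}$ are disjoint. Given $u$, the sequence $y$ has independent increments. Therefore
\[
\sum_{s<T}P(I_s\mid u)\,G_s\le T+b^M .
\]
It follows that, for every constant $G_*>0$,
\begin{equation}\label{firstvisit}
\sum_{s<T}P(I_s)\le\frac{T(1+1/N)}{G_*}+\sum_{s<T}P(G_s<G_*).
\end{equation}

\medskip

\noindent\emph{Step 3: a lower bound on $G_s$.} Call $s$ \emph{good} if $s\bmod b^{j+1}<(1-N^{-2})b^{j+1}$ for all $j<M$. At most $MT/N^2=o(T/N)$ of the times $s<T$ are not good. Fix a good $s$.

For $j<M$, let $J_j$ be the set of integers in $[Nb^j,\,b^{j+1}/N^2]$. These sets are disjoint, and
\begin{equation}\label{harmonic}
\sum_{d\in J_j}\frac1d=\log b-3\log N+o(1).
\end{equation}
If $d\in J_j$, then $s$ and $s+d$ have the same digits above position $j$. So
\[
F(s+d)-F(s)-u_jd=\sum_{i<j}(u_i-u_j)\big((s+d)_i-s_i\big)b^i .
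\]
Since $|u_i-u_j|\le4$, this gives
\[
\big|\lfloor F(s+d)\rfloor-\lfloor F(s)\rfloor-u_jd\big|\le5b^j\le5d/N .
\]
Put $\sigma_d=(h_{s+d}-h_s)/d\in[-1,1]$. By \eqref{cauchy} and the bound on $(\log c)'$,
\[
P(y_{s+d}=y_s\mid u)\ge\big(1-e^{-\pi\eta N}\big)e^{-5/(\eta N)}\,\frac{c(\sigma_d-u_j)}d .
\]
As $\eta N\to\infty$, we conclude that
\[
G_s\ge(1-o(1))\sum_{j<M}g_j,\qquad\text{where}\quad g_j=\sum_{d\in J_j}\frac{c(\sigma_d-u_j)}d .
\]
The $o(1)$ here is deterministic and does not depend on $s$ or $h$.

The variables $g_j$ are independent and lie in $[0,(\log b)/\eta]$. For every $\sigma\in[-1,1]$,
\[
Ec(\sigma-u_j)\ge\frac1{2+2\delta}\int_{-\delta}^{\delta}c(x)\,dx=\frac12-o(1),
\]
because $\eta/\delta\to0$. By \eqref{harmonic}, $\sum_jEg_j\ge(\frac12-o(1))N$.

Hoeffding's inequality \cite{H} states that a sum of $M$ independent variables with values in $[0,\Delta]$ falls below its mean by at least $x$ with probability at most $\exp(-2x^2/(M\Delta^2))$. Since $M(\log b)^2\le2N^{3/2}$, it gives
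\[
P\Big(\sum_jg_j\le\sum_jEg_j-\delta N\Big)\le\exp\big(-\delta^2\eta^2\sqrt N\big)=\exp(-N^{1/5}).
\]
Thus there is a constant $G_*=(\frac12-o(1))N$, independent of $h$, such that $P(G_s<G_*)\le\exp(-N^{1/5})$ for all good $s$. The last sum in \eqref{firstvisit} is then $o(T/N)$, and the proposition follows. \hfill$\square$

\begin{thebibliography}{9}

\bibitem{A} M. Adler, H. R\"acke, N. Sivadasan, C. Sohler and B. V\"ocking, \emph{Randomized pursuit-evasion in graphs}, Combin. Probab. Comput. \textbf{12} (2003), 225--244. Preliminary version in Proc. ICALP 2002.

\bibitem{B} Y. Babichenko, Y. Peres, R. Peretz, P. Sousi and P. Winkler, \emph{Hunter, Cauchy rabbit, and optimal Kakeya sets}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5567--5586.

\bibitem{H} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

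\bibitem{IFM} Y. Ikeda, Y. Fukai and Y. Mizoguchi, \emph{A property of random walks on a cycle graph}, arXiv:1501.05066.

\bibitem{I} R. Isaacs, \emph{Differential Games}, Wiley, New York, 1965.

\bibitem{K} U. Keich, \emph{On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\mathbb R^2$}, Bull. London Math. Soc. \textbf{31} (1999), 213--221.

\bibitem{R} J. Renault, \emph{The hunter-rabbit game with random rabbit graph}, thesis, University of British Columbia.

\end{thebibliography}

\end{document}
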